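\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbf{F}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bbeta}{\boldsymbol{\beta}}
\newcommand{\bgamma}{\boldsymbol{\gamma}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[A short proof for fractal anti-tori]{A short proof of the existence of fractal anti-tori}
\author{Claude}
\date{Autonomous unpublished manuscript}


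\begin{abstract}
Caprace and Vast have introduced a family of lattices in products of two trees, defined by block matrices over a finite field. They proved that, under a determinant condition, such a lattice is irreducible and has an anti-torus whose tiling is generated by a substitution. We derive their theorem from one identity: a fixed polynomial matrix sends the generating series of each quadrant of the tiling to a constant vector. Cramer's rule and the Frobenius map then give the substitution, and taking determinants gives the non-periodicity. We also shorten the proof of their criterion that detects anti-tori in quotients of a lattice.
\end{abstract}

\maketitle

\section{Introduction}

Let $T_1, T_2$ be locally finite trees with cocompact automorphism groups, and let $\Gamma$ be a cocompact lattice in $\Aut(T_1) \times \Aut(T_2)$. A flat plane $P \subset T_1 \times T_2$ is \textbf{periodic} if some subgroup of $\Gamma$ preserves it and has compact quotient on it. If $P$ is not periodic, but contains non-parallel translation axes of two elements of $\Gamma$, it is an \textbf{anti-torus}, \textbf{spanned} by those elements. The lattice $\Gamma$ is \textbf{reducible} if it is commensurable with a product of lattices of the two factors, in which case both of its projections are discrete; otherwise it is \textbf{irreducible}. Anti-tori go back to D.~Wise~\cite{Wise}, who used them to certify irreducibility.

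This note is concerned with the following lattices, due to Caprace--Vast~\cite{CV}. Let $F$ be a finite field of characteristic $p$, let $V = V_1 \oplus V_2$ be a finite-dimensional $F$-vector space, and let $\left(\begin{smallmatrix} a & b \\ c & d \end{smallmatrix}\right)$ be an invertible operator on $V$ whose diagonal blocks $a$ and $d$ are invertible too. Write $\cA = (V_1, V_2, a, b, c, d)$. The group $\Gamma_{\cA}$ has the set $V_1 \sqcup V_2$ as generators, and one relation
\begin{equation}\label{eq:rel}
u_1 \cdot (c u_1 + d u_2) = u_2 \cdot (a u_1 + b u_2)
\end{equation}
for each $(u_1, u_2) \in V$. The universal cover of its presentation complex is a product of two trees, each square of which is colored by the vector of $V$ that indexes its relation (see Section~\ref{sec:series}). A flat plane therefore yields a \textbf{tiling}, by which we mean a map $\cT$ from $\ZZ^2$ to a finite set of colors.

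We use the terminology of \cite{CV} to express self-similarity. Put $B_\ell = \{0, \dots, \ell-1\}^2$. The \textbf{tiling by blocks of size $\ell$} is
$$\cT^\ell \colon \balpha \mapsto \big(\cT(\ell \balpha + \bbeta)\big)_{\bbeta \in B_\ell}.$$
For $\ell \geq 2$, the tiling $\cT$ is \textbf{invariant under a substitution} of length $\ell$ if the color $\cT(\balpha)$ determines the block $\cT^\ell(\balpha)$, that is, if $\cT^\ell = \mathcal S \circ \cT$ for some map $\mathcal S$. It is \textbf{generated by a substitution} of length $\ell$ if it has the form $\tau \circ \overline{\cT}$, where $\overline{\cT}$ is a tiling invariant under such a substitution and $\tau$ is a map between the color sets. Our purpose is to give a short proof of the main theorem of \cite{CV}.

\begin{thm}[{Caprace--Vast \cite[Theorem~1.5]{CV}}]\label{thm:main}
Assume that the polynomial
$$\Delta(x, y) = \det \begin{pmatrix} 1-ax & bx \\ cy & 1-dy \end{pmatrix} \in F[x, y]$$
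differs from $\det(1-ax)\det(1-dy)$. Then $\Gamma_{\cA}$ is irreducible, and some pair of generators $(v_1, v_2) \in V$ spans an anti-torus whose tiling $\cT \colon \ZZ^2 \to V$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\cT$ is generated by a substitution of length $p$.
\item For some $s \geq 0$ and $t \geq 1$, the tiling $\cT^{p^s}$ is invariant under a substitution of length $p^t$.
\end{enumerate}
\end{thm}

The original proof treats the anti-torus and the substitutions by different methods. For the former, an irreducible factor of $\Delta$ is used to build a global function field $K$ and a representation $\Gamma_{\cA} \to K \rtimes K^*$. This produces two generators without commuting powers, to which a general criterion \cite[Proposition~2.2]{CV} is applied. For the latter, a second order matrix recurrence is established on the first quadrant, the remaining quadrants are handled with three auxiliary automata, and two results from the companion paper \cite{CV_series} are invoked.

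Here both halves come from a single identity (Proposition~\ref{prop:identity}): if $\cT_{v, Q}$ is the generating series of any quadrant $Q$ of the flat spanned by $v = (v_1, v_2)$, then
$$N \, \cT_{v, Q} = \pm v,$$
where $N$ is a polynomial matrix independent of $v$ and $Q$, whose determinant is a multiple of $\Delta$. Inverting $N$ leads to (i) and (ii), see Section~\ref{sec:subst}. If all those flats were periodic, then $\det N$ would divide a power of some $(1-x^L)(1-y^L)$, so the variables of $\Delta$ would separate, see Section~\ref{sec:nonperiodic}. Apart from elementary algebra, the only result we quote is the one, implicit in the statement, that $\Gamma_{\cA}$ is a lattice in a product of trees.

The tools have a long history. The recurrence obeyed by the tiling is that of a linear iterative circuit of Givone--Roesser~\cite{GR}, and generating series are customary in the study of such systems. Series in one variable have been applied to linear bi-reversible automata by Skipper--Steinberg~\cite{SkiSte} and Francoeur~\cite{Fran}. The route from rational series to substitutions in Section~\ref{sec:subst} is the classical one of Cobham~\cite{Cob}, Christol--Kamae--Mend\`es France--Rauzy~\cite{CKMR} and Salon~\cite{Sal}, see \cite[Chapter~14]{AlSh}; the case we need is easy, and we prove it in full. Rationality and the Frobenius map are likewise the source of self-similarity in \cite{CV_series}, and our pigeonhole argument for (ii) is a variant of \cite[Proposition~2.1]{CV_series}. The plane is also cut into quadrants in \cite{CV} and, for linear cellular automata, in the work of Rowland--Yassawi~\cite[\S4]{RY}. What we add is the identity above, valid on the four quadrants at once, and the observation that it already contains the non-periodicity.

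The criterion \cite[Proposition~2.2]{CV} also underlies the other principal result of that paper. Recall that the \textbf{local action} of $\Gamma$ at a vertex of $T_i$ is the permutation group induced on the neighbours of that vertex by its stabilizer.

\begin{thm}[{Caprace--Vast \cite[Theorem~1.1]{CV}}]\label{thm:criterion}
Let $T_1, T_2$ and $\Gamma$ be as in the first paragraph, and let $\varphi \colon \Gamma \to G$ be a group homomorphism. For $i = 1, 2$, let $\gamma_i \in \Gamma$ fix a vertex $x_i$ of $T_i$, and assume that $\varphi(\gamma_i)$ has finite order, coprime to the orders of all local actions of $\Gamma$ on $T_i$.

If $\varphi(\gamma_1)$ and $\varphi(\gamma_2)$ do not commute, then suitable powers of $\gamma_1$ and $\gamma_2$ span an anti-torus, each $\gamma_i$ has infinite order in its action on $T_i$, and $\Gamma$ is irreducible.
\end{thm}

Although Theorem~\ref{thm:main} no longer depends on this circle of ideas, we give a short proof of Theorem~\ref{thm:criterion} in Section~\ref{sec:commutators}. It keeps the powers of $\gamma_1, \gamma_2$ chosen in \cite{CV}, and the idea of letting their commutator fix neighbourhoods of the axes. It dispenses with Bieberbach's theorem, the Flat Torus Theorem and the study of discrete normal subgroups in \cite[Proposition~2.1]{CV}.

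\section{The generating series of a flat}\label{sec:series}

We draw the relation \eqref{eq:rel} as a square with bottom side $u_1$, left side $u_2$, top side $au_1 + bu_2$ and right side $cu_1 + du_2$, all oriented rightward or upward. The three invertibility assumptions say that any two adjacent sides can be prescribed freely, and determine the square. Thus the presentation complex of $\Gamma_{\cA}$ has a single vertex, whose link is a complete bipartite graph. The universal cover of such a complex is the product $T_1 \times T_2$ of the Cayley trees of the free groups on $V_1$ and $V_2$, see \cite[Theorem~3.8]{Wise} or \cite[Proposition~2.6]{GM}. The group $\Gamma_{\cA}$ is sharply transitive on the vertices, and preserves the two factors as well as the labels and orientations of edges.

Let $(e_1, e_2)$ be the base vertex and let $v = (v_1, v_2) \in V$. The generator $v_i$ fixes $e_{3-i}$ and translates the line $\ell_i \subset T_i$ with vertices $v_i^m e_i$, $m \in \ZZ$. So the flat $P_v = \ell_1 \times \ell_2$ contains an axis of $v_1$ and an axis of $v_2$, whose edges are labeled by $v_1$ and $v_2$ respectively. We give the coordinates $(m, n)$ to the vertex $(v_1^m e_1, v_2^n e_2)$. Opposite sides of a square have parallel orientations, so all edges of $P_v$ point rightward or upward. Let
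$$\cT_v(m, n) = \big(w_1(m, n), w_2(m, n)\big) \in V_1 \oplus V_2$$
be the color of the square with lower left corner $(m, n)$. For all $m, n \in \ZZ$ we then have
\begin{equation}\label{eq:rec}
\begin{aligned}
w_1(m, n+1) &= a w_1(m, n) + b w_2(m, n), & \qquad w_1(m, 0) &= v_1,\\
w_2(m+1, n) &= c w_1(m, n) + d w_2(m, n), & \qquad w_2(0, n) &= v_2.
\end{aligned}
\end{equation}

We identify a map $u \colon \ZZ^2 \to V$ with the formal series $\sum u(m, n) y^m x^n$. The ring $\End(V)[x, y]$ acts on those series, with
$$(xu)(m, n) = u(m, n-1) \qquad \text{and} \qquad (yu)(m, n) = u(m-1, n).$$
A vector of $V$ is regarded as a series supported at the origin. Set
$$N = \begin{pmatrix} 1-y & 0 \\ 0 & 1-x \end{pmatrix} M, \qquad \text{where} \qquad M = \begin{pmatrix} 1-ax & -bx \\ -cy & 1-dy \end{pmatrix}.$$
Conjugating by $\left(\begin{smallmatrix} 1 & 0 \\ 0 & -1 \end{smallmatrix}\right)$ shows that $\det M = \Delta$.

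A \textbf{quadrant} is one of the four sets $Q = I \times J$, where each of $I, J$ is either $\NN = \{0, 1, \dots\}$ or $\ZZ \setminus \NN$. We let $\cT_{v, Q}$ be the series that agrees with $\cT_v$ on $Q$ and vanishes elsewhere.

\begin{prop}\label{prop:identity}
For every $v \in V$ and every quadrant $Q$, we have $N \cT_{v, Q} = \pm v$. The sign is $+$ if $Q = \NN^2$.
\end{prop}

\begin{proof}
Let $\delta$ be the indicator function of $\{0\}$. The indicator function of $I$ satisfies $1_I(m) - 1_I(m-1) = \eps_I \delta(m)$, where $\eps_I = 1$ if $I = \NN$ and $\eps_I = -1$ otherwise; similarly for $J$. By \eqref{eq:rec}, we obtain
$$
(M \cT_{v, Q})(m, n)
= \begin{pmatrix} 1_I(m) \big(1_J(n) - 1_J(n-1)\big) \, w_1(m, n) \\[2pt] \big(1_I(m) - 1_I(m-1)\big) 1_J(n) \, w_2(m, n) \end{pmatrix}
= \begin{pmatrix} \eps_J 1_I(m) \delta(n) \, v_1 \\[2pt] \eps_I \delta(m) 1_J(n) \, v_2 \end{pmatrix}.
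$$
Applying $1-y$ to the first component and $1-x$ to the second leaves $\eps_I \eps_J \delta(m) \delta(n) v$.
\end{proof}

\section{Substitutions via decimations}\label{sec:subst}

Given $q = p^s$ with $s \geq 0$, and $\bbeta \in B_q$, the corresponding \textbf{decimation} of a map $u \colon \ZZ^2 \to V$ is
$$\Lambda_{q, \bbeta} u \colon \balpha \mapsto u(q \balpha + \bbeta).$$
The map $u$ is one of its own decimations, and a decimation of a decimation is again one, since $\Lambda_{q', \bbeta'} \Lambda_{q, \bbeta} = \Lambda_{qq', q\bbeta' + \bbeta}$.

\begin{prop}\label{prop:finite}
For every $v \in V$, the tiling $\cT_v$ has only finitely many decimations.
\end{prop}

\begin{proof}
Since $\cT_v = \sum_Q \cT_{v, Q}$, it suffices to prove this for $u = \cT_{v, Q}$. Choose a basis of $V$ over the prime field, so that $N$ becomes a matrix over $\FF_p[x, y]$, and let $D$ be the determinant of that matrix. Note that $D(0, 0) = 1$. By Proposition~\ref{prop:identity} and Cramer's rule, $R = Du = \pm \adj(N) v$ is a polynomial. Let $r$ bound the total degrees of $D$ and $R$.

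Let $\Lambda = \Lambda_{q, \bbeta}$. We have $x \Lambda = \Lambda x^q$ and $y \Lambda = \Lambda y^q$, while $D(x^q, y^q) = D^q$. Therefore
$$D \, \Lambda u = \Lambda(D^q u) = \Lambda(D^{q-1} R).$$
As $D^{q-1} R$ has degree at most $qr$, the right hand side is a polynomial of degree at most $r$ with coefficients in $V$. There are finitely many of those.

It remains to see that $D\,\Lambda u$ determines $\Lambda u$. The points $\balpha$ and $q \balpha + \bbeta$ always lie in the same quadrant, so $\Lambda u$ is supported in $Q$. Multiplication by $D$ is injective on the series supported in $Q$: for a choice of $\xi = x^{\pm 1}$ and $\eta = y^{\pm 1}$ depending only on $Q$, their coordinates lie in the integral domain $\FF_p[\![\xi, \eta]\!][\xi^{-1}, \eta^{-1}]$, of which $D$ is a non-zero element.
\end{proof}

\begin{lem}\label{lem:subst}
Any tiling $\cT \colon \ZZ^2 \to V$ with finitely many decimations has the properties \textup{(i)} and \textup{(ii)} of Theorem~\ref{thm:main}.
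\end{lem}

\begin{proof}
Let $\cK$ be the set of decimations of $\cT$, and define $\overline{\cT} \colon \ZZ^2 \to V^{\cK}$ by $\overline{\cT}(\balpha) = (u(\balpha))_{u \in \cK}$. For $\bbeta \in B_p$, the $u$-coordinate of $\overline{\cT}(p\balpha + \bbeta)$ is the $\Lambda_{p, \bbeta} u$-coordinate of $\overline{\cT}(\balpha)$. So $\overline{\cT}$ is invariant under a substitution of length $p$. Since $\cT$ is one of its coordinates, (i) holds.

The sets $\cK_s = \{\Lambda_{p^s, \bgamma} \cT \mid \bgamma \in B_{p^s}\}$ are subsets of the finite set $\cK$, so $\cK_s = \cK_{s+t}$ for some $s \geq 0$ and $t \geq 1$. Given $\bbeta \in B_{p^t}$ and $\bgamma \in B_{p^s}$, we have $p^s \bbeta + \bgamma \in B_{p^{s+t}}$. Hence there is $\bgamma' \in B_{p^s}$ such that
$$\cT\big(p^s(p^t \balpha + \bbeta) + \bgamma\big) = \cT(p^s \balpha + \bgamma') \qquad \text{for all } \balpha \in \ZZ^2.$$
Thus each entry of $\cT^{p^s}(p^t \balpha + \bbeta)$ is a copy of an entry of $\cT^{p^s}(\balpha)$, whose position does not depend on $\balpha$. This proves (ii).
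\end{proof}

\section{Non-periodic flats}\label{sec:nonperiodic}

Call a tiling \textbf{doubly periodic} if it has periods $(L, 0)$ and $(0, L)$ for some $L \geq 1$.

\begin{prop}\label{prop:separate}
If $\cT_v$ is doubly periodic for each $v$ in some $F$-basis of $V$, then $\Delta = \det(1-ax)\det(1-dy)$.
\end{prop}

\begin{proof}
Choose one $L$ that works for the whole basis, and set $\pi = (1-x^L)(1-y^L)$. For each basis vector $v$, the series $\pi \cT_{v, \NN^2}$ is supported in $B_L$, so it is a polynomial. Take those polynomials as the columns of a square matrix $U$ over $F[x, y]$. Written in the same basis, Proposition~\ref{prop:identity} says that
$$N U = \pi \, \mathrm{Id}.$$
Taking determinants over $F[x, y]$, we find that $\Delta$ divides $\pi^{\dim V}$. By unique factorization, $\Delta$ has the form $f(x) g(y)$. Since $\Delta(0, 0) = 1$, this gives
\[
\Delta(x, y) = \Delta(x, 0) \Delta(0, y) = \det(1-ax)\det(1-dy). \qedhere
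\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:separate}, there is $v = (v_1, v_2) \in V$ such that $\cT_v$ is not doubly periodic. That tiling satisfies (i) and (ii) by Proposition~\ref{prop:finite} and Lemma~\ref{lem:subst}.

The stabilizer of $P_v$ respects the factors, orientations and labels, so it acts on $P_v$ by translations that are periods of $\cT_v$. If it were cocompact, those translations would form a finite index subgroup of $\ZZ^2$, and $\cT_v$ would be doubly periodic. Hence $P_v$ is an anti-torus, spanned by $v_1$ and $v_2$.

Finally, suppose that $\Gamma_{\cA}$ is reducible, so that its projections are discrete. As $v_i$ fixes a vertex of $T_{3-i}$, some positive power of $v_i$ is then trivial on $T_{3-i}$, and therefore translates $P_v$ in the direction of $\ell_i$. This holds for $i = 1, 2$, so $P_v$ is periodic, a contradiction.
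\end{proof}

\section{Anti-tori via small commutators}\label{sec:commutators}

This section is independent of the previous three. We take up the notation of Theorem~\ref{thm:criterion}. The tree $T_i$ has bounded valency, so the orders of the local actions of $\Gamma$ on $T_i$ have a least common multiple $n_i$. Following \cite{CV}, we consider the elements
$$g_k = \gamma_1^{n_1^k} \qquad \text{and} \qquad h_k = \gamma_2^{n_2^k} \qquad (k \geq 0).$$

\begin{lem}\label{lem:nbhd}
Let $Y$ be a set of vertices of $T_1$ that is fixed pointwise by a positive power of $\gamma_1$, and let $r \geq 0$. Then $g_k$ fixes the $r$-neighbourhood of $Y$ pointwise for all large $k$. The same holds for $T_2$, $\gamma_2$ and $h_k$.
\end{lem}

\begin{proof}
If $g_k$ fixes a vertex of $T_1$, then $g_{k+1} = g_k^{n_1}$ fixes all its neighbours. Starting from $x_1$, we see that $g_k \to 1$ in $\Aut(T_1)$. The restrictions $g_k|_Y$ thus converge pointwise to the inclusion of $Y$. By hypothesis they range over a finite set of maps, so some $g_j$ fixes $Y$ pointwise. Now any $k \geq j + r$ will do.
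\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
By coprimality, $\varphi(\gamma_1)$ is a power of $\varphi(g_j)$ and $\varphi(\gamma_2)$ is a power of $\varphi(h_k)$. Hence $[g_j, h_k] \neq 1$ for all $j, k$. Since $\Gamma$ is discrete,
\begin{equation}\label{eq:discrete}
\text{no sequence of commutators $[g_j, h_k]$ tends to $1$ on both trees.}
\end{equation}

Suppose that $\gamma_1$ has finite order on $T_1$. By Lemma~\ref{lem:nbhd}, some $g_j$ is trivial on $T_1$. Then $[g_j, h_k]$ is trivial on $T_1$, and it tends to $1$ on $T_2$ as $k \to \infty$, because $h_k$ does. This contradicts \eqref{eq:discrete}. So $\gamma_1$ has infinite order on $T_1$, and by symmetry $\gamma_2$ has infinite order on $T_2$. Both projections of $\Gamma$ therefore have an infinite vertex stabilizer, and $\Gamma$ is irreducible.

The action of $\Gamma$ on $T_1 \times T_2$ is proper, so $\gamma_i$, which has infinite order and fixes $x_i$, fixes no point of $T_{3-i}$. Let $\ell_{3-i} \subset T_{3-i}$ be its axis, and let $z = (z_1, z_2)$ be a vertex of the flat $P = \ell_1 \times \ell_2$. For large $k$ we have $g_k z_1 = z_1$ and $h_k z_2 = z_2$, so $P$ contains the axes $\{z_1\} \times \ell_2$ of $g_k$ and $\ell_1 \times \{z_2\}$ of $h_k$.

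It remains to exclude that the stabilizer $H$ of $P$ is cocompact on $P$. Suppose that it is. The orbit $\langle \gamma_1 \rangle z$ stays within bounded distance of $P$, hence of $Hz$. By properness, $\langle \gamma_1 \rangle$ is covered by finitely many cosets $H\gamma$, so some positive power of $\gamma_1$ lies in $H$. That power preserves $\ell_1$ and fixes the projection of $x_1$ to $\ell_1$, so its square fixes $\ell_1$ pointwise. Given $r$, Lemma~\ref{lem:nbhd} now shows that $g_k$ fixes the $r$-neighbourhood of $\ell_1$ pointwise for all large $k$. So does $[g_k, h_k]$, because $h_k$ preserves that neighbourhood. Thus $[g_k, h_k] \to 1$ on $T_1$, and by symmetry also on $T_2$, contrary to \eqref{eq:discrete}.
\end{proof}

\end{document}
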